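\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremtree}{Theorem $1'$}
\newtheorem*{theoremkps}{Theorem (Karrass, Pietrowski, Solitar)}
\newcommand{\rr}{\overline{r}}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\begin{center}
\bf\Large A short proof of Zakharov's estimate for the rank of the intersection of free subgroups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

We give a short proof of Zakharov's analogue of the Hanna Neumann inequality for fundamental groups of graphs of groups with finite edge groups. It includes Ivanov's inequality for free products. The rank of a free group is written as a sum of weights of edges of a tree, and the theorem is obtained by summing one inequality that holds on every edge.

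\subsection*{1. Introduction.}

For a free group $F$ of rank $r(F)$, put $\rr(F)=\max(r(F)-1,0)$. Two finitely generated subgroups $H$, $K$ of a free group have a finitely generated intersection (Howson \cite{Ho}), and Hanna Neumann \cite{Ne} showed that
$$\rr(H\cap K)\leqslant 2\,\rr(H)\,\rr(K).$$
Her conjecture that the factor 2 is unnecessary was confirmed by Friedman \cite{Fr} and by Mineyev \cite{Mi1,Mi2}.

Ivanov \cite{Iv1} considered finitely generated subgroups of a free product that meet every conjugate of every factor trivially. For these he obtained
$$\rr(H\cap K)\leqslant 6\,\rr(H)\,\rr(K).$$
The constant 6 is attained in $\mathbb Z_2*\mathbb Z_3$ \cite{Iv2}; constants depending on the factors were found by Dicks and Ivanov \cite{DI}. Zakharov \cite{Za} extended Ivanov's inequality to graphs of groups with finite edge groups, with an additional factor $m$ that is at most the largest order of an edge group. This is Theorem \ref{th1} below. Lentzos and Sykiotis \cite{LS} later allowed the subgroups to meet the vertex groups.

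The proofs in \cite{Za} and \cite{LS} follow Ivanov's plan. Twice the reduced rank is the sum of $\deg v-2$ over the vertices of a core graph. One maps the core of $H\cap K$ to the cores of $H$ and $K$, and estimates the part of the sum lying over each pair of vertices. The difficulty is that $m$ bounds the fibres over pairs of edges, but not the fibres over pairs of vertices. The estimate therefore splits into cases, according to the size of the fibre and the degrees of the two vertices.

We avoid this difficulty by moving the sum to the edges. Share the number $\deg v-2$ equally among the edges starting at $v$, so that each gets the weight $1-2/\deg v$. Weights can only decrease on passing to a subtree, and a positive weight is at least $1/3$. Hence, if $A$ and $B$ are locally finite subtrees without leaves, then on every common edge
$$w_{A\cap B}\leqslant 3\,w_A\,w_B .$$
Summing over orbits of edges gives the theorem. The fibres over pairs of vertices, and the case analysis they require, do not appear. Nor do we need the core of $H\cap K$ or its immersions into the other two cores.

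The edge weights and this inequality are our contribution; the other ingredients are known, and we include their short proofs. Lemma \ref{orbits} is Zakharov's orbit count \cite[Lemma 2]{Za}, with his argument (see also \cite[Proposition 8.7]{Ba}). Lemma \ref{subtree} is standard. The factor 3 comes, as in the earlier proofs, from $d\leqslant 3(d-2)$ for $d\geqslant3$. Intersecting invariant subtrees and counting orbits of edges is the scheme of Mineyev \cite{Mi2} and of Klyachko and Ponfilenko \cite{KP}. They count edges that are essential for an invariant order. Our weights serve as a fractional substitute for essential edges, and require no order.

\subsection*{2. Bass--Serre theory.}

\subsubsection*{Graphs and actions}

We use Serre's conventions \cite{Se}. The edge set $E(X)$ of a graph $X$ contains, with each edge $e$, its inverse $e^{-1}\ne e$, so every geometric edge is counted twice. The vertex set is $V(X)$, the initial vertex of $e$ is $\alpha(e)$, and $\deg_X v$ is the number of edges of $X$ starting at $v$. Trees are nonempty. All actions are without inversions, and an action is \emph{free} if its vertex stabilizers are trivial. We need two textbook facts.

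\subsubsection*{The tree of a graph of groups}

The fundamental group of a graph of groups acts on a tree whose vertex stabilizers are the conjugates of the vertex groups and whose edge stabilizers are the conjugates of the edge groups \cite[I.5.3]{Se}.

\subsubsection*{Free actions}

A group $F$ acting freely on a tree $S$ is free. If the quotient graph $S/F$ is finite, then $F$ has finite rank, and
\begin{equation}\label{euler}
2\,(r(F)-1)=|E(S/F)|-2\,|V(S/F)|;
\end{equation}
see \cite[I.3.3]{Se}.

\subsection*{3. The main results.}

\begin{theorem}[Zakharov \cite{Za}]\label{th1}
Let $(\Gamma,Y)$ be a finite graph of groups whose edge groups $G_e$ are finite, and let $G$ be its fundamental group. Let $H$ and $K$ be finitely generated subgroups of $G$ that meet every conjugate of every vertex group trivially. Then $H$, $K$ and $H\cap K$ are free groups of finite rank, and
$$\rr(H\cap K)\leqslant 6m\,\rr(H)\,\rr(K),\qquad m=\max_{e\in E(Y),\ g\in G}|g^{-1}G_eg\cap HK|.$$
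In particular, $m$ may be replaced by the largest order of an edge group.
\end{theorem}

If $Y$ has no edges, then $H$ and $K$ are trivial, and we put $m=1$. When $Y$ has one geometric edge, the theorem concerns amalgamated products and HNN-extensions over a finite subgroup. Ivanov's inequality is a case with $m=1$.

The application to virtually free groups uses the following result \cite{KPS}, which rests on Stallings' theorem on ends. It plays no part in the proof of Theorem \ref{th1}.

\begin{theoremkps}
Every finitely generated virtually free group is the fundamental group of a finite graph of finite groups.
\end{theoremkps}

\begin{theorem}[Zakharov \cite{Za}]\label{th2}
Let $H$ and $K$ be free subgroups of finite rank in a virtually free group $G$. Let $n$ be the largest value of $|P\cap HK|$ for a finite subgroup $P$ of $G$. Then
$$\rr(H\cap K)\leqslant 6n\,\rr(H)\,\rr(K),$$
and $n\leqslant|G:F|$ for every free subgroup $F$ of $G$.
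\end{theorem}

The resulting coefficient $6\,|G:F|$ was improved to $|G:F|$ in \cite{KP}, by means of Mineyev's theorem on essential edges.

\subsection*{4. Proof of Theorem \ref{th2}.}

A finite subgroup $P$ meets a free subgroup $F$ trivially, so the elements of $P$ lie in distinct cosets of $F$. Thus $n$ is finite and $n\leqslant|G:F|$.

The group $\langle H,K\rangle$ is finitely generated and virtually free, so it is the fundamental group of a finite graph of finite groups. Being torsion-free, $H$ and $K$ meet the conjugates of the vertex groups trivially. Theorem \ref{th1} applies, with $m\leqslant n$. \qed

\subsection*{5. Proof of Theorem \ref{th1}.}

By Section 2, it is enough to prove the following statement.

\begin{theoremtree}
Let a group $G$ act on a tree $T$, and let $H$, $K$ be finitely generated subgroups that act freely. Let $m$ be a positive integer such that $|\Stab_G(e)\cap HK|\leqslant m$ for all $e\in E(T)$. Then $L=H\cap K$ has finite rank, and
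$$\rr(L)\leqslant 6m\,\rr(H)\,\rr(K).$$
\end{theoremtree}

Define the \emph{weight} of an edge $e$ of a locally finite tree $S$ by
$$w_S(e)=1-\frac{2}{\deg_S\alpha(e)}.$$
Automorphisms of $S$ preserve weights, so we may speak of the weight of an orbit of edges.

\begin{lemma}\label{weights}
Let $F\ne1$ act freely on a tree $S$ with finitely many orbits of edges. Then $S$ is locally finite, $F$ has finite rank, and
$$\sum_{e\in E(S)/F}w_S(e)=2\,\rr(F).$$
\end{lemma}

\begin{proof}
Since $F$ fixes no vertex, $S$ is not a point. So an edge starts at every vertex, and $S/F$ is finite. Distinct edges starting at one vertex lie in distinct orbits, because that vertex has trivial stabilizer. Hence the projection $S\to S/F$ preserves degrees. The edges starting at a vertex of degree $d$ of $S/F$ have total weight $d-2$. The sum is therefore $|E(S/F)|-2|V(S/F)|$, and (\ref{euler}) applies.
\end{proof}

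\begin{lemma}\label{subtree}
A finitely generated group $F\ne1$ acting freely on $T$ has an invariant subtree with finite quotient and with all degrees at least $2$.
\end{lemma}

\begin{proof}
Join a vertex by paths to its images under finitely many generators of $F$. The translates of these paths form an invariant subtree with finite quotient. Among all such subtrees choose one with the fewest orbits of vertices. It has more than two vertices, since $F$ fixes no vertex and inverts no edge. If it had vertices of degree 1, deleting all of them with their edges would leave an invariant subtree with fewer orbits.
\end{proof}

\begin{lemma}\label{orbits}
In the setting of Theorem $1'$, for each $e\in E(T)$ the set $He\cap Ke$ consists of at most $m$ orbits of $L$.
\end{lemma}

\begin{proof}
Write each edge of this set as $he=ke$ with $h\in H$, $k\in K$, and label it by $h^{-1}k\in\Stab_G(e)\cap HK$. If $h'e=k'e$ has the same label, then $h'h^{-1}=k'k^{-1}$ lies in $L$ and takes $he$ to $h'e$. There are at most $m$ labels.
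\end{proof}

\begin{proof}[Proof of Theorem $1'$]
We may assume that $L\ne1$. Let $A$ and $B$ be the subtrees given by Lemma \ref{subtree} for $H$ and $K$. They meet, since otherwise $L$ would fix the unique vertex of $A$ nearest to $B$. Thus $C=A\cap B$ is an $L$-invariant subtree. By Lemma \ref{orbits}, the map
\begin{equation}\label{map}
E(C)/L\longrightarrow E(A)/H\times E(B)/K,\qquad Le\longmapsto(He,Ke),
\end{equation}
is at most $m$-to-one. In particular $E(C)/L$ is finite, so Lemma \ref{weights} applies to all three trees, and $L$ has finite rank.

The weights $w_A$ and $w_B$ are nonnegative, because all degrees in $A$ and $B$ are at least 2. For every $e\in E(C)$ we have
\begin{equation}\label{key}
w_C(e)\leqslant 3\,w_A(e)\,w_B(e).
\end{equation}
This is clear if $w_C(e)\leqslant0$. Otherwise $\deg_C\alpha(e)\geqslant3$, and since $C$ lies in both $A$ and $B$, we get $3w_A(e)\geqslant1$ and $w_B(e)\geqslant w_C(e)$.

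Now sum (\ref{key}) over $E(C)/L$, using Lemma \ref{weights} and the bound on the fibres of (\ref{map}):
\begin{align*}
2\,\rr(L)=\sum_{E(C)/L}w_C
&\leqslant 3\sum_{E(C)/L}w_A\,w_B\\
&\leqslant 3m\Bigl(\,\sum_{E(A)/H}w_A\Bigr)\Bigl(\,\sum_{E(B)/K}w_B\Bigr)
=12m\,\rr(H)\,\rr(K).
\end{align*}
This proves Theorem $1'$, and with it Theorem \ref{th1}.
\end{proof}

\end{document}
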